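\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\mathbf{hom}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dSet}{\mathbf{dSet}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\dPro}{\mathbf{d}\widehat{\mathbf{Set}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short construction of the model category of profinite $\infty$-operads}
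\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blom and Moerdijk that dendroidal profinite sets carry a model structure for profinite $\infty$-operads, for which profinite completion is a left Quillen functor. The proof covers general, open and closed dendroidal sets and makes no use of pro-categories. It rests on an extension lemma for finite group actions on Stone spaces, and on an explicit normalization of the point that embeds in a contractible object with a global point.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the construction of the homotopy theory of profinite $\infty$-operads. Completing the spaces of operations of an operad does not in general give an operad, since profinite completion fails to commute with products. Blom and Moerdijk \cite{BM22} dealt with this by working with dendroidal profinite sets, that is, presheaves of Stone spaces on a category of trees. Call a dendroidal set \emph{lean} if it is degreewise finite and coskeletal. We give a new proof of their main result.

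\begin{theoremA}[Blom--Moerdijk]\label{thm:A}
The category of dendroidal profinite sets has a fibrantly generated model structure for which profinite completion is left Quillen with respect to the operadic model structure on dendroidal sets. A map between lean $\infty$-operads is a weak equivalence in it if and only if it is an operadic weak equivalence.
\end{theoremA}

Theorem \ref{thm:main} below proves this in the precise form of \cite[\S 5.3]{BM22}. That form specifies the cofibrations, the weak equivalences and the generating (trivial) fibrations, and includes left properness and the open and closed cases.

The difficulty is that only the \emph{normal} objects are cofibrant. For this reason the general method of \cite{BM20}, which produces model categories in which every object is cofibrant, does not apply. The sequel \cite{BM23} builds a Quillen equivalent model on dendroidal profinite \emph{spaces}, but the only earlier proof of Theorem \ref{thm:A} known to us is that of \cite{BM22}. It identifies dendroidal profinite sets with pro-objects of lean dendroidal sets. A normal monomorphism need not be a limit of normal monomorphisms between lean objects, so it is reindexed to have an ``increasingly normal representation''. Lifting problems are then moved to a finite stage, truncated to a skeleton, and solved among ordinary dendroidal sets, in the decisive case with the help of left properness.

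Our proof never approximates a profinite object by finite ones. Two observations make this unnecessary.

First, a lift of a normal monomorphism against a degreewise finite trivial fibration can be built one tree at a time, as in the usual induction over a generalized Reedy category \cite{BeM11}. An elementary lemma on clopen sets makes each step continuous (Lemma \ref{lem:stone}).

Second, let $E$ be a degreewise finite normalization of the point. The central step is to deduce a lifting property of a normal monomorphism $X\to Y$ from the same property of $X\times E\to Y\times E$. This would be immediate if $E$ had a global point, which normality forbids. We therefore embed $E$ in a contractible object $F$ that does have one, extend the lift from $Y\times E$ to $Y\times F$, and evaluate at the point (Proposition \ref{prop:descent}). Both $E$ and $F$ are given by a formula. The device is akin to Brown's factorization lemma \cite{Bro73} and to Cisinski's use of injective objects as intervals \cite{Cis06}.

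Several things are taken over from \cite{BM22}: the definition of the weak equivalences and the generating sets, the finiteness of exponentials, the finite $G$-sets that detect normal monomorphisms, and the formal arguments for Proposition \ref{prop:local} and for left properness. We include proofs of all of these. Normalizing by a product with a fixed object goes back to Cisinski and Moerdijk \cite[\S 3]{CM11}, who also treat the discrete counterpart of Proposition \ref{prop:trivfib}. Apart from general facts on categories and model categories, we assume only the standard results on ordinary dendroidal and simplicial sets listed in Section \ref{ssec:prelim}.

\paragraph{Overview of the paper.}
Section \ref{sec:dendroidal} fixes notation and gives two constructions of lean objects. Section \ref{sec:normal} characterizes normal monomorphisms by a lifting property. In Section \ref{sec:model} we define $E$ and $F$, identify the trivial cofibrations, and prove the theorem.

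\section{Dendroidal sets}\label{sec:dendroidal}

We first state the known results that we use. We then turn to dendroidal profinite sets and lean objects.

\subsection{Preliminaries}\label{ssec:prelim}

A general reference is \cite{HM22}; for closed trees see \cite{Moe21}.

\paragraph{Trees.}
Throughout, $\Omega$ is the category of all trees, of open trees, or of closed trees, with one object chosen in each isomorphism class. We write $\dSet$ for the category of presheaves on $\Omega$, and drop the adjectives ``open'' and ``closed''. A map of trees is determined by its effect on edges, so the hom-sets of $\Omega$ are finite. The \emph{size} $|T|$ of a tree is its number of vertices plus its number of non-root edges. There are finitely many trees of each size. The boundary $\partial\Omega[T]$ of the representable presheaf $\Omega[T]$ is generated by the maps $S\to T$ with $|S|<|T|$. For $k\geq 1$, let $C_k$ be the corolla with $k$ inputs, capped by stumps in the closed case. Its automorphism group is $\Sigma_k$.

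For a dendroidal set $K$, we write $(-)^K$ for the right adjoint of the \emph{cartesian} product $-\times K$. Maps $j\colon K\to L$ and $p\colon B\to A$ induce a map
\[\langle j,p\rangle\colon B^L\longrightarrow B^K\times_{A^K}A^L.\]

\paragraph{The operadic model structure.}
A monomorphism $X\to Y$ is \emph{normal} if $\Aut(T)$ acts freely on $Y_T\setminus X_T$ for each tree $T$, and $Y$ is \emph{normal} if $\varnothing\to Y$ is. Representables are normal. So is any object that maps to a normal object, and any monomorphism with normal target.

\begin{enumerate}[(F1)]
\item There is a model structure on $\dSet$, the \emph{operadic} one, whose cofibrations are the normal monomorphisms and whose fibrant objects are the $\infty$-operads. See \cite[Theorem 2.4]{CM11}, of which the open case is a slice, and \cite[Theorem 8.1]{Moe21}.
\end{enumerate}

\paragraph{Skeleta.}
For a monomorphism $X\subseteq Y$ and $n\geq -1$, let $Y^{(n)}\subseteq Y$ be generated by $X$ and the sets $Y_T$ with $|T|\leq n$. Thus $Y^{(-1)}=X$. As $\Omega$ is an Eilenberg--Zilber category, the following holds \cite[\S 7]{BeM11}.

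\begin{enumerate}[(F1),start=2]
\item If $X\subseteq Y$ is normal, then $Y^{(n)}$ is obtained from $Y^{(n-1)}$ by attaching cells $y\colon\Omega[T]\to Y$ along $\partial\Omega[T]$. Here $T$ runs over the trees of size $n$, and $y$ over representatives of the $\Aut(T)$-orbits in $Y_T\setminus Y^{(n-1)}_T$.
\end{enumerate}
In particular, a map is a trivial fibration if and only if it has the right lifting property for the boundary inclusions.

\paragraph{Tensors with simplicial sets.}
We give $\sSet$ the Joyal model structure. Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$; it is degreewise finite. Let $\cE\colon\sSet\to\dSet$ be the colimit-preserving functor for which $\cE(\Delta[n])_T$ is the set of monotone maps to $[n]$ from the poset of edges of $T$, ordered with the root as largest element.

\begin{enumerate}[(F1),start=3]
\item The tensor product of a dendroidal set $X$ with a simplicial set $M$ is naturally isomorphic to $X\times\cE M$ \cite[\S 4.2]{HM22}. It is a left Quillen bifunctor. In particular, for a monomorphism $j$ of simplicial sets and an operadic fibration $p$, the map $\langle\cE j,p\rangle$ is a fibration, which is trivial if $j$ is a weak equivalence. See \cite{CM11,CM14,Moe21}; the statement for all three categories of trees is recalled in \cite[\S 2.4]{BM23}.
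\item The inner horn inclusions and $\{0\}\to J$ are trivial cofibrations in $\sSet$. A map to an $\infty$-category is a fibration if and only if it has the right lifting property for these maps (Joyal; see \cite[Corollary 2.4.6.5]{Lur09}).
\end{enumerate}

\subsection{Dendroidal profinite sets and lean objects}

Let $\dPro$ be the category of presheaves on $\Omega$ with values in Stone spaces. The forgetful functor $U\colon\dPro\to\dSet$ has a left adjoint, \emph{profinite completion}, given by Stone--\v{C}ech compactification at each tree. An object or monomorphism of $\dPro$ is \emph{normal} if its image under $U$ is. The degreewise finite dendroidal sets form a full subcategory of both $\dSet$ and $\dPro$, closed under finite limits in each.

A dendroidal set $A$ is \emph{$n$-coskeletal} if it is the right Kan extension of its restriction to trees of size $\leq n$. Equivalently, $\Hom(-,A)$ inverts every map that is bijective at those trees. A map into such an $A$ is determined by its values at those trees. We call $A$ \emph{lean} if it is degreewise finite and $n$-coskeletal for some $n$. Finite limits of lean objects are lean. Put
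\begin{align*}
\cP&=\{\text{operadic fibrations between lean $\infty$-operads}\},\\
\cQ&=\{\text{trivial fibrations between lean $\infty$-operads}\}.
\end{align*}
Up to isomorphism, these are sets. We call a map in $\dPro$ \emph{anodyne} if it has the left lifting property for $\cP$.

\begin{lemma}\label{lem:exp}
If $K$ is degreewise finite and $A$ is lean, then $A^K$ is lean, and $\Hom(X\times K,A)\cong\Hom(X,A^K)$ naturally in $X\in\dPro$.
\end{lemma}

\begin{proof}
Let $A$ be $n$-coskeletal. Then so is $A^K$, because $-\times K$ preserves maps that are bijective at trees of size $\leq n$. An element of $(A^K)_T$ is a map $\Omega[T]\times K\to A$. It is determined by its values on the finitely many pairs $(\alpha,k)$ with $\alpha\colon S\to T$, $k\in K_S$ and $|S|\leq n$. Hence $A^K$ is lean.

The transpose of $f\colon UX\times K\to A$ sends $x\in X_T$ to $(\alpha,k)\mapsto f(\alpha^*x,k)$. By the finiteness just noted, the transpose is continuous if and only if all the functions $f(-,k)$ are locally constant, that is, if and only if $f$ is continuous.
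\end{proof}

Let $T$ be a tree, $G=\Aut(T)$, and $W$ a finite right $G$-set. Define a dendroidal set $R_TW$ by
\[(R_TW)_S=\Hom_G(\Hom_\Omega(T,S),W).\]
An equivariant map $\varphi\colon X_T\to W$ corresponds to the map $X\to R_TW$ sending $x$ to $\alpha\mapsto\varphi(\alpha^*x)$. One is continuous if and only if the other is, so
\begin{equation}\label{eq:RT}
\Hom(X,R_TW)\cong\Hom_G(X_T,W)
\end{equation}
both for $X$ in $\dSet$ and for $X$ in $\dPro$.

\begin{lemma}\label{lem:RT}
The functor $R_T$ sends surjections of non-empty finite $G$-sets to maps in $\cQ$.
\end{lemma}

\begin{proof}
The object $R_TW$ is degreewise finite, and it is $|T|$-coskeletal by \eqref{eq:RT}. An injection of $G$-sets with free complement lifts against any equivariant surjection. So by \eqref{eq:RT}, the functor $R_T$ sends surjections to trivial fibrations. Applying this to $W\to *$ shows that $R_TW$ is an $\infty$-operad if $W$ is non-empty.
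\end{proof}

\section{Normal monomorphisms}\label{sec:normal}

In this section we show that the normal monomorphisms in $\dPro$ are the maps with the left lifting property for $\cQ$. The topological content is the following lemma.

\begin{lemma}\label{lem:stone}
Let a finite group $G$ act on a Stone space $Z$, freely outside a closed invariant subset $D$. Let $q\colon W\to W'$ be a surjection of finite $G$-sets. Then every commutative square of continuous equivariant maps
\[\begin{tikzcd}
D \ar[r,"u"] \ar[d,hook] & W \ar[d,"q"]\\
Z \ar[r,"v"'] \ar[ur,dashed] & W'
\end{tikzcd}\]
has a continuous equivariant lift.
\end{lemma}

\begin{proof}
It suffices to solve the problem on an invariant clopen neighbourhood of each point $z\in Z$. Indeed, finitely many of these cover $Z$, and we can make them disjoint by removing from each the preceding ones.

Suppose that $z\in D$. The fibres of $u$ are disjoint compact sets, so they have disjoint clopen neighbourhoods. Hence $u$ extends to a continuous map $w\colon Z\to W$, not necessarily equivariant. The set
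\[\{x\in Z\mid qw(x)=v(x)\text{ and }w(xg)=w(x)g\text{ for all }g\in G\}\]
is clopen, is invariant and contains $D$, and $w$ is a solution on it.

Suppose that $z\notin D$. Since $z$ has trivial stabilizer, it has a clopen neighbourhood $V$ whose translates are pairwise disjoint. Shrink $V$ so that it misses $D$ and $v$ is constant on it. Choose $a\in W$ with $q(a)=v(z)$. The map with value $ag$ on $Vg$ is a solution on $VG$.
\end{proof}

\begin{proposition}\label{prop:normal}
For a map $i\colon X\to Y$ in $\dPro$, the following are equivalent:
\begin{enumerate}[(i)]
\item $i$ is a normal monomorphism.
\item $i$ has the left lifting property for all trivial fibrations between degreewise finite dendroidal sets.
\item $i$ has the left lifting property for $\cQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). Let $p\colon B\to A$ be a trivial fibration as in (ii), and let $u\colon X\to B$ and $v\colon Y\to A$ satisfy $pu=vi$. For each tree $S$, the set $Y^{(n)}_S$ is the image of the continuous map
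\[X_S\sqcup\coprod_{S\to T,\ |T|\leq n}Y_T\longrightarrow Y_S,\]
in which the coproduct is finite. It is therefore closed in $Y_S$ and carries the quotient topology. So a map of underlying dendroidal sets $Y^{(n)}\to B$ is continuous once it is continuous on $X$ and on the spaces $Y_T$ with $|T|\leq n$.

We extend $u$ to continuous lifts of $v$ on the $Y^{(n)}$ by induction. Let a lift $l$ be given on $Y^{(n-1)}$. For each tree $T$ of size $n$, consider the square of $\Aut(T)$-equivariant maps
\[\begin{tikzcd}
Y^{(n-1)}_T \ar[r,"l"] \ar[d,hook] & B_T \ar[d]\\
Y_T \ar[r] & \Hom(\partial\Omega[T],B)\times_{\Hom(\partial\Omega[T],A)}A_T,
\end{tikzcd}\]
whose bottom map sends $y$ to $(l\circ y|_{\partial\Omega[T]},\,v(y))$. This map is locally constant, as it is determined by $v(y)$ and the finitely many elements $l(\alpha^*y)$ with $\alpha\colon S\to T$ and $|S|<n$. The right-hand map is a surjection of finite sets, because $p$ is a trivial fibration. Lemma \ref{lem:stone} gives a continuous equivariant lift $l_T\colon Y_T\to B_T$.

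By (F2), the values of the maps $l_T$ on orbit representatives define an extension of $l$ to $Y^{(n)}$ that lifts $v$. By equivariance this extension equals $l_T$ on all of $Y_T$, so it is continuous. Since $Y_T=Y^{(n)}_T$ for $n\geq|T|$, these lifts assemble to a continuous lift $Y\to B$. This proves (ii), which clearly implies (iii).

Assume (iii), fix a tree $T$, and put $G=\Aut(T)$. By \eqref{eq:RT} and Lemma \ref{lem:RT}, the map $X_T\to Y_T$ of Stone $G$-spaces lifts against every surjection of non-empty finite $G$-sets. Apply this first to the map from the coinduced $G$-set $\prod_G\{0,1\}$ to the point. It follows that every continuous function $X_T\to\{0,1\}$ factors through $Y_T$, so $X_T\to Y_T$ is injective.

Now let $y\in Y_T\setminus X_T$, and choose an invariant clopen neighbourhood $V$ of $y$ that misses $X_T$. Map $Y_T$ to $*\sqcup *$ by sending $V$ to the first point and its complement to the second. Map $X_T$ to the second summand of $G\sqcup *$. A lift against $G\sqcup *\to *\sqcup *$ restricts to an equivariant map $V\to G$, so $y$ has trivial stabilizer. This proves (i).
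\end{proof}

\section{The model structures}\label{sec:model}

We first construct a normalization $E$ of the point and show that the product with $E$ detects anodyne maps among the normal monomorphisms. We then define the weak equivalences and compare them with the two lifting properties. The theorem will follow formally.

\subsection{An explicit normalization}

Call a dendroidal set $K$ \emph{contractible} if $K\to *$ is a trivial fibration. Define
\[E=\prod_{k\geq1}R_{C_k}(\Sigma_k)\quad\subseteq\quad F=\prod_{k\geq1}R_{C_k}(\Sigma_k\sqcup\{0,1\}),\]
where $\Sigma_k$ acts on itself by right translation and fixes $0$ and $1$. Concretely, an element of $E_T$ orders the inputs of every operation of positive arity in the operad generated by $T$, with no compatibility required. In $F_T$, an operation may be marked $0$ or $1$ instead.

\begin{lemma}\label{lem:EF}
The objects $E$ and $F$ are degreewise finite and contractible, $E$ is normal, and the elements $0$ and $1$ define a monomorphism $*\sqcup *\to F$.
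\end{lemma}

\begin{proof}
Each factor is degreewise finite and contractible by Lemma \ref{lem:RT}, so the products are contractible. If $k$ exceeds the number of edges of $T$, there is no map $C_k\to T$, and the $k$-th factor is a point at $T$. So the products are degreewise finite. The two global points of $F$ differ at every tree, since every tree receives a map from $C_1$.

Let $\alpha\in\Aut(T)$ fix $(e_k)_k\in E_T$. Suppose that $\alpha$ fixes the output edge of a vertex with $k\geq 1$ inputs, and let $f\colon C_k\to T$ pick out this vertex. Then $\alpha f=f\sigma$ for some $\sigma\in\Sigma_k$, and
\[e_k(f)=e_k(\alpha f)=e_k(f)\sigma.\]
So $\sigma=1$, and $\alpha$ fixes the inputs of the vertex. Working up from the root, we find $\alpha=\id$.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $j\colon K\to L$ be a monomorphism of degreewise finite contractible dendroidal sets, and let $p\colon B\to A$ be in $\cP$.
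\begin{enumerate}[(a)]
\item The map $p^K\colon B^K\to A^K$ is in $\cP$.
\item Let $X\to Y$ be a normal monomorphism in $\dPro$, and let a map $Y\times L\to A$ be given. Any lifts of it to $B$ on $X\times L$ and on $Y\times K$ that agree on $X\times K$ have a common extension to a lift on $Y\times L$.
\end{enumerate}
\end{lemma}

Note that $j$ is not assumed to be normal.

\begin{proof}
For every dendroidal set $Z$, the projection $Z\times K\to Z$ is a trivial fibration. Hence $-\times K$ preserves operadic weak equivalences. It also preserves normal monomorphisms, so $(-)^K$ is right Quillen on $\dSet$. Together with Lemma \ref{lem:exp}, this gives (a).

By Lemma \ref{lem:exp}, the data in (b) form a lifting problem for $X\to Y$ against the map $\langle j,p\rangle$ of lean objects. By Proposition \ref{prop:normal}, it suffices to show that $\langle j,p\rangle$ is a trivial fibration in $\dSet$. By adjunction, this holds if for each tree $T$ the second of the inclusions
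\[\Omega[T]\times K\ \subseteq\ (\Omega[T]\times K)\cup(\partial\Omega[T]\times L)\ \subseteq\ \Omega[T]\times L\]
is a trivial cofibration. Since $\Omega[T]\times L$ is normal, all inclusions between its subobjects are cofibrations. Moreover, $Z\times K\to Z\times L$ is a weak equivalence for every $Z$, as both sides project to $Z$ by weak equivalences. The first inclusion is thus a pushout of the trivial cofibration $\partial\Omega[T]\times j$, and the composite is a weak equivalence. So the second inclusion is a weak equivalence as well.
\end{proof}

\begin{proposition}\label{prop:descent}
A normal monomorphism $i\colon X\to Y$ in $\dPro$ is anodyne if and only if $i\times E$ is anodyne.
\end{proposition}

\begin{proof}
Let $p\colon B\to A$ be in $\cP$. If $i$ is anodyne, then it lifts against $p^E$ by Lemma \ref{lem:extension}(a), so $i\times E$ lifts against $p$.

Conversely, suppose that $i\times E$ is anodyne, and let $u\colon X\to B$ and $v\colon Y\to A$ satisfy $pu=vi$. The map $v\circ\pr\colon Y\times F\to A$ has the lift $u\circ\pr$ on $X\times F$. By hypothesis, it also has a lift on $Y\times E$ that equals $u\circ\pr$ on $X\times E$. Lemma \ref{lem:extension}(b) extends both to a lift $l\colon Y\times F\to B$. Then $l(-,0)\colon Y\to B$ extends $u$ and lifts $v$.
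\end{proof}

\subsection{Weak equivalences}

If a simplicial set $M$ is degreewise finite, then so is $\cE M$. Indeed, an element of $(\cE M)_T$ is represented by an $n$-simplex of $M$ and a monotone map from the edges of $T$ to $[n]$. By passing to a face we may take this map to be surjective, which bounds $n$.

For $X$ in $\dPro$ and $A$ lean, define a simplicial set by
\[\sHom(X,A)_n=\Hom(X\times\cE\Delta[n],A)\cong\Hom(X,A^{\cE\Delta[n]}).\]
By (F3), this is the simplicial hom of \cite[\S 5.2]{BM22}, and for degreewise finite $X$ it is the usual simplicial hom of dendroidal sets. Its vertices are the maps $X\to A$. For degreewise finite $M$ we have
\begin{equation}\label{eq:hom}
\Hom(M,\sHom(X,A))\cong\Hom(X\times\cE M,A)\cong\Hom(X,A^{\cE M}).
\end{equation}
For the first bijection, note that $UX\times\cE(-)$ preserves colimits, and that continuity can be checked for one element of $\cE M$ at a time, hence on the simplices of $M$. The second is Lemma \ref{lem:exp}.

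\begin{definition}\label{def:we}
A map $f\colon X\to Y$ between normal objects of $\dPro$ is a \emph{local equivalence} if $\sHom(Y,A)\to\sHom(X,A)$ is a weak equivalence in the Joyal model structure for every lean $\infty$-operad $A$. An arbitrary map $f$ in $\dPro$ is a \emph{weak equivalence} if $f\times E$ is a local equivalence.
\end{definition}

Both classes are closed under retracts and satisfy two out of three.

\begin{proposition}\label{prop:local}
If $Y$ is normal and $A$ is a lean $\infty$-operad, then $\sHom(Y,A)$ is an $\infty$-category. A monomorphism $i\colon X\to Y$ between normal objects of $\dPro$ is anodyne if and only if it is a local equivalence.
\end{proposition}

\begin{proof}
For $p\colon B\to A$ in $\cP$, consider
\[\theta_p\colon\sHom(Y,B)\longrightarrow\sHom(X,B)\times_{\sHom(X,A)}\sHom(Y,A).\]
Let $j$ be a monomorphism of degreewise finite simplicial sets. By \eqref{eq:hom}, $j$ lifts against $\theta_p$ if and only if $i$ lifts against $\langle\cE j,p\rangle$. By (F3) and Lemma \ref{lem:exp}, the latter map is in $\cP$, and it is in $\cQ$ if $j$ is a weak equivalence. So by Proposition \ref{prop:normal}, $\theta_p$ has the right lifting property for the maps in (F4).

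Taking $X=\varnothing$ and $p$ of the form $A\to *$ gives the first assertion. For general $X$, it follows from (F4) that $i^*\colon\sHom(Y,A)\to\sHom(X,A)$ is a fibration. The target of any $\theta_p$ is then an $\infty$-category, so $\theta_p$ is a fibration too.

If $i$ is anodyne, taking $j$ to be $\partial\Delta[n]\to\Delta[n]$ shows that each $i^*$ is a trivial fibration, so $i$ is a local equivalence. Conversely, if $i$ is a local equivalence, then the maps $i^*$ for $A$ and for $B$ are trivial fibrations. The one for $B$ is the composite of $\theta_p$ with a pullback of the one for $A$. Hence $\theta_p$ is a trivial fibration. It is therefore surjective on vertices, which says that $i$ lifts against $p$.
\end{proof}

\begin{proposition}\label{prop:trivfib}
Let $q\colon X\to Y$ have the right lifting property for all normal monomorphisms in $\dPro$. Then $q$ is a weak equivalence. If $X$ and $Y$ are normal, then $q$ is a local equivalence.
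\end{proposition}

\begin{proof}
Since $q\times E$ is a pullback of $q$, it suffices to prove the second assertion. As $Y$ is normal, $q$ has a section $s$. The two points of $F$ give a normal monomorphism $(i_0,i_1)\colon X\sqcup X\to X\times F$. Lifting $q\circ\pr$ along $q$, we obtain $h\colon X\times F\to X$ with $hi_0=\id$ and $hi_1=sq$.

The maps $i_0$ and $i_1$ are anodyne, by Lemma \ref{lem:extension}(b) applied to $*\to F$ and $\varnothing\to X$. So they are local equivalences by Proposition \ref{prop:local}. By two out of three, so are $h$ and $sq$. Finally, $q$ is a retract of $sq$.
\end{proof}

\subsection{Proof of the main theorem}

We can now prove Theorem \ref{thm:A} in its precise form.

\begin{theorem}\label{thm:main}
For general, open and closed trees, $\dPro$ has a left proper model structure that is fibrantly generated, with generating fibrations $\cP$ and generating trivial fibrations $\cQ$. It has the following properties.
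\begin{enumerate}[(1)]
\item The cofibrations are the normal monomorphisms.
\item Let $E'$ be any degreewise finite, normal and contractible dendroidal set. A map $X\to Y$ is a weak equivalence if and only if
\[\sHom(Y\times E',A)\to\sHom(X\times E',A)\]
is an equivalence of $\infty$-categories for every lean $\infty$-operad $A$.
\item Profinite completion $\dSet\to\dPro$ is left Quillen.
\item A map between lean $\infty$-operads is a weak equivalence if and only if it is an operadic weak equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
By Stone duality, the opposite of $\dPro$ is the category of functors from $\Omega$ to Boolean algebras, which is locally presentable \cite[Corollary 1.54]{AR94}. So $\dPro$ is complete and cocomplete, and the dual of the small object argument applies to any set of maps in it. The sets $\cQ$ and $\cP$ thus generate two weak factorization systems. Their left classes are the normal monomorphisms (Proposition \ref{prop:normal}) and the anodyne maps, respectively. Take the normal monomorphisms as cofibrations, the right class of the second system as fibrations, and the weak equivalences of Definition \ref{def:we}.

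Anodyne maps are cofibrations, since $\cQ\subseteq\cP$. For a cofibration $i$, Propositions \ref{prop:descent} and \ref{prop:local} give
\[i\text{ is anodyne}\iff i\times E\text{ is anodyne}\iff i\text{ is a weak equivalence}.\]
So the anodyne maps are the trivial cofibrations. A map in the right class of the first system is a fibration, and it is a weak equivalence by Proposition \ref{prop:trivfib}. Conversely, let $f$ be a fibration and a weak equivalence, and factor it as $f=qi$ in the first system. Then $i$ is a weak equivalence, hence anodyne, so $f$ is a retract of $q$. This establishes the model structure, its generating sets, and (1).

For (2), the projections
\[X\times E\longleftarrow X\times E\times E'\longrightarrow X\times E'\]
are pullbacks of $E'\to *$ and $E\to *$. They are local equivalences by Propositions \ref{prop:normal} and \ref{prop:trivfib}, and they are natural in $X$. So $f\times E$ is a local equivalence if and only if $f\times E'$ is.

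For (3), the functor $U$ sends $\cP$ to fibrations and $\cQ$ to trivial fibrations. By adjunction, profinite completion preserves trivial cofibrations and cofibrations.

For (4), let $f$ be a map between lean $\infty$-operads. If $f$ is an operadic weak equivalence, then so is $f\times E$, which is a map between normal and degreewise finite objects. By (F3) and Brown's lemma \cite[Corollary 7.7.2]{Hir03}, it is a local equivalence. Conversely, lean $\infty$-operads are fibrant in $\dPro$, and the right Quillen functor $U$ preserves weak equivalences between fibrant objects.

It remains to prove left properness. The functor $-\times E$ preserves cofibrations and takes cofibrant values. It preserves pushouts, because at each tree it forms a finite coproduct of copies of its argument. The projections $X\times E\to X$ are weak equivalences by Propositions \ref{prop:normal} and \ref{prop:trivfib}. It therefore suffices to know that the pushout along a cofibration of a weak equivalence between cofibrant objects is a weak equivalence. This holds in every model category \cite[Proposition 13.1.2]{Hir03}.
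\end{proof}

\end{document}
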